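# Rotating Rayleigh–Bénard Convection: Size and Shape Dependence of the Wall-State Bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The onset of convection at rapid rotation is determined for a large upright cell of arbitrary smooth, simply connected cross-section, with rigid boundaries and an insulating side wall. From the linearized Boussinesq equations we prove an expansion of the critical Rayleigh number in the Ekman number and the aspect ratio $\Gamma$. The first finite-size correction depends only on the perimeter. The shape enters at order $\Gamma^{-2}$, through the variance of the wall curvature, and a noncircular cell convects later than the circular cell of equal perimeter. The critical mode number becomes constant at high rotation rates, as Ning and Ecke conjectured, and we find its value.

## 1 Introduction

Rotation stabilizes a fluid layer heated from below [1], but convection in a laboratory cell begins well before the theory of the unbounded layer predicts [2]. The cause is a state attached to the side wall [3], which precesses against the rotation [4]. Since every experiment has a side wall, it matters how this state depends on the container.

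Ning and Ecke [5] compared circular cells with radius-to-depth ratios 1 and 2.5. They found the threshold to be insensitive to the aspect ratio, and they saw wall states on straight walls and on walls of either curvature. They concluded that the overall geometry is unimportant. They also conjectured that, for insulating walls, the critical mode number tends to a finite limit as the rotation rate grows.

Theory has concentrated on flat and circular walls. Goldstein *et al.* [6] computed the onset in a circular cell, and Herrmann and Busse [7] and Kuo and Cross [8] treated the flat wall. The asymptotic threshold of [7] is $R_c\simeq31.8/E$, where $E$ is the Ekman number. Viscous corrections were obtained in [9, 10], and other geometries have been simulated [11, 12]. The closest work is that of Vasil *et al.* [13]. By formal matched expansions they derived a reduced model for a general container, solved its linear problem in a circle, and found the correction $-4.43E^{1/6}$ to $ER_c$ for a flat wall between rigid plates.

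Here we determine the onset for every smooth, simply connected shape at large aspect ratio. The result covers the threshold, frequency, mode number and wall amplitude. It is proved for the full linearized equations, including the Ekman correction and the absence of any earlier instability. To our knowledge the dependence on shape is new even at the formal level.

## 2 Formulation

Lengths are measured in the depth and time in the vertical thermal diffusion time. The Rayleigh number $R$, Prandtl number $P$ and dimensionless rotation rate $\Omega$ are those of [5]. We put $E=1/(2\Omega)$ and $\mathcal R=ER$, and neglect centrifugal buoyancy. In the cell $\mathcal C=D\times(0,1)$, disturbances proportional to $e^{st}$ obey

$$\frac{Es}{P}u+e_z\times u+\nabla p-E\Delta u=\theta e_z,\qquad \nabla\cdot u=0,\qquad s\theta-\Delta\theta=\mathcal Rw,\tag{1}$$

where $w=u\cdot e_z$. The velocity vanishes on all boundaries. The temperature $\theta$ vanishes on the plates, and its normal derivative vanishes on the side wall. We define $R_c$ as the infimum of the $R>0$ for which (1) has an eigenvalue with $\operatorname{Re}s\ge0$.

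Near the wall, $x$ is the distance into the fluid and $y$ is arclength in the direction $e_y=e_z\times e_x$, which is retrograde. The curvature $\kappa(y)$ is positive for a disc, and the metric factor is $J=1-\kappa x$.

Norms are in $L^2$ unless marked otherwise. Let $H$ be the space of divergence-free fields in $H^1_0(\mathcal C)$, with norm $|v|_E=E^{1/2}\|\nabla v\|$. Let $V$ be the space of $H^1$ functions vanishing on the plates. Set

$$\mathcal B(u,v)=\int E\,\nabla u:\nabla\bar v+\frac{Es}{P}u\cdot\bar v+(e_z\times u)\cdot\bar v .$$

We always assume $\operatorname{Re}s\ge-P\pi^2/2$, so that $\operatorname{Re}\mathcal B(u,u)\ge\frac12|u|_E^2$. The momentum equation, $\mathcal B(u,v)=\int\theta\bar v_z$ for all $v\in H$, then defines an operator $T_E(s):V\to V'$, $\theta\mapsto w$. Problem (1) becomes

$$(s-\Delta-\mathcal RT_E(s))\theta=0.$$

The *reduced problem*, which is the linear problem of [13], has $T_0$ in place of $T_E$. The operator $T_0$ does not couple different vertical modes. For $\theta=\Theta\sin\mu z$ and $\phi=\Phi\sin\mu z$, with $\mu=n\pi$, it is given by

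$$\langle T_0\theta,\phi\rangle=\frac1{2\mu}\oint(b\Theta)\bar\Phi\,dy,\qquad b=\frac{-\partial_y}{\mu-\partial_y}.\tag{2}$$

The *corrected problem* has $b+\eta b^2$ in place of $b$, where $\eta=\sqrt2\,\mu^{-2/3}E^{1/6}$.

## 3 Results and Comparison with Theories

Fix a smooth, bounded, simply connected domain $D_1$ of perimeter $2\pi$, with curvature $\kappa_1$. Let

$$D=\Gamma D_1,\qquad \mathcal V=\frac1{2\pi}\oint(\kappa_1-1)^2dy .$$

For a circle, $\Gamma$ is the aspect ratio of [5]. The variance $\mathcal V$ vanishes only for the circle. The decimals below stand for exact constants determined in Section 3.3.

**Theorem.** *There is a $\Gamma_0$, depending only on $D_1$, such that the following holds for every $\Gamma\ge\Gamma_0$ and $P>0$. As $E\to0$, the conduction state first loses stability through a simple pair of eigenvalues $s=\mp i\omega$, and*

$$ER_c=\mathcal R_0+\mathcal R_1E^{1/6}+O(E^{1/3}),\qquad \omega=\omega_0+O(E^{1/6}).$$

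*The normalized critical temperature field converges in $H^1$ to $\Theta\sin\pi z$. On the wall, $\Theta$ has no zeros and its phase winds $m_c$ times. In a circular cell, $m_c$ is the critical azimuthal mode number for all sufficiently small $E$.*

*These limits do not depend on $P$. With $m_*=6.069\,\Gamma-0.350$, they satisfy*

$$|m_c-m_*|\le\tfrac12+O(\Gamma^{-1}),\tag{3}$$

$$\mathcal R_0=31.82-\frac{1.482}{\Gamma}+\frac{12.57\,\mathcal V+0.864\,(m_c-m_*)^2-0.025}{\Gamma^2}+O(\Gamma^{-3}),\tag{4}$$

$$\omega_0=66.05+\frac{0.453-1.684\,(m_c-m_*)}{\Gamma}+O(\Gamma^{-2}),\qquad \mathcal R_1=-4.43+O(\Gamma^{-1}).\tag{5}$$

*Along the wall,*

$$|\Theta(y)|=\text{const}\cdot\exp\Big[-2.584\int_0^y(\kappa-\Gamma^{-1})\,dy'\Big]\,\big(1+O(\Gamma^{-1/2})\big).\tag{6}$$

Comparing (4) with its value for the circle of the same perimeter gives

$$\mathcal R_0(D)-\mathcal R_0(\text{circle})=12.57\,\mathcal V\,\Gamma^{-2}+O(\Gamma^{-3}).\tag{7}$$

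Thus any given noncircular shape is more stable than the circle, once the cell is large and the rotation is fast enough.

As $\Gamma\to\infty$ we recover the flat-wall constants of [7] and the Ekman coefficient of [13]. The negative $1/\Gamma$ term agrees with the observation in [13] that circular cells lie somewhat below 31.8.

The proof first replaces (1) by the corrected problem, and then solves that problem in a large cell.

### 3.1 The limit of rapid rotation

In this subsection $D$ is any fixed smooth domain. Put $\varepsilon=E^{1/3}$ and $\delta=(2E)^{1/2}$. If $\ell$ is the distance to $\partial\mathcal C$, Hardy's inequality gives

$$\Big|\int f\cdot\bar v\Big|\le CE^{-1/2}\|\ell f\|\,|v|_E,\qquad v\in H.\tag{8}$$

Write $N(\phi)=(\|\phi\|\,\|\nabla\phi\|)^{1/2}$ for $\phi\in V$. By the trace inequality, the $L^2$ norm of $\phi$ on the side wall, or on a nearby parallel surface, is at most $CN(\phi)$.

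**Lemma 1.** *If $|s|=O(E^{-1/2})$, the velocity driven by $\theta$ satisfies $|u|_E\le CN(\theta)$, and $|\langle T_E\theta,\phi\rangle|\le CN(\theta)N(\phi)$. The same holds for the adjoint problem.*

*Proof.* We show that $|\int w\bar\phi|\le C|u|_EN(\phi)$. The choice $\phi=\theta$ then bounds $|u|_E$.

Put $M=\varepsilon^{-1/2}N(\phi)$. Let $g$ be $\phi$ times a cutoff that rises from 0 to 1 over $2\varepsilon<x<3\varepsilon$. Let $g_\varepsilon$ be its horizontal mollification by an even kernel of radius $\varepsilon$. Since $\|\phi\|_{L^2(x<3\varepsilon)}\le C\varepsilon M$, we have $\min(\|g\|/\varepsilon,\|\nabla_hg\|)\le CM$. A horizontal Fourier transform then gives

$$\|\nabla_hg_\varepsilon\|+\varepsilon\|\nabla_h^2g_\varepsilon\|+\varepsilon^{-2}\|g-g_\varepsilon\|_{L^2_zH^{-1}_h}\le CM .$$

With (8), this shows that replacing $\phi$ by $g_\varepsilon$ costs at most $C\varepsilon^2M\|\nabla u\|=C|u|_EN(\phi)$.

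Let $\psi=\int_0^zg_\varepsilon\,dz'$ and $G=e_z\times\nabla\psi$. Then $g_\varepsilon e_z=\nabla\psi+e_z\times G$, so

$$\int w\bar g_\varepsilon=-\int(e_z\times u)\cdot\bar G .$$

Moreover $\sup_z\|G\|_{L^2(D)}\le CM$ and $\|\nabla G\|\le CM/\varepsilon$.

Put $\tau=\min(1,z/\delta,(1-z)/\delta)$. By (8), the part $(1-\tau)G$ contributes $O(E^{1/12})|u|_EN(\phi)$. The field $\tau G$ lies in $H$ and is horizontal, so $\mathcal B(u,\tau G)=0$. Its contribution is therefore at most

$$E\|\nabla u\|\,\|\nabla(\tau G)\|+\frac{E|s|}{P}\Big|\int\tau\bar\psi\;e_z\cdot\nabla\times u\Big|\le C|u|_EN(\phi).$$

The adjoint problem only reverses the rotation and conjugates $s$. ∎

Lemma 1 confines the unstable spectrum. Let $s$ be an eigenvalue with $\sigma=\operatorname{Re}s\ge0$. Expanding $\theta=\mathcal R(s-\Delta)^{-1}w$ in eigenfunctions of the Laplacian gives

$$E\|\nabla u\|^2+\frac{E\sigma}{P}\|u\|^2=\operatorname{Re}\int\theta\bar w\le\frac{\mathcal R}{|s|^2}\big(\|\nabla w\|^2+\sigma\|w\|^2\big).$$

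Hence $|s|^2\le\mathcal R\max(1,P)/E$, and Lemma 1 applies when $\mathcal R$ is bounded. The heat equation now gives $s\|\theta\|^2+\|\nabla\theta\|^2=O(\|\theta\|\|\nabla\theta\|)$. Therefore

$$|s|\le C,\qquad\|\nabla\theta\|\le C\|\theta\|,\tag{9}$$

uniformly in $E$.

**Lemma 2.** *Let $s$ be bounded, and let $\theta=\Theta\sin\mu z$ and $\phi=\Phi\sin\mu z$ with $\Theta,\Phi\in C^\infty(\bar D)$. Then $(T_E-T_0)\theta$ and $(T_E-T_0)^*\phi$ are $O(E^{1/6})$ in $V'$, and*

$$\langle T_E\theta,\phi\rangle=\frac1{2\mu}\oint\big((b+\eta b^2)\Theta\big)\bar\Phi\,dy+O(E^{1/3}).\tag{10}$$

*Proof.* We build an approximate velocity from Stewartson and Ekman layers [13, 14], and evaluate (10) with an adjoint correction, as in [15]. For a horizontal field $A$, write

$$[A]=\partial_zA-(\nabla_h\cdot A)e_z,$$

which is divergence-free. Fixed cutoffs produce exponentially small terms, which we omit from the estimates.

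*Side wall.* Let $F''+F'+F=0$ with $F(0)=1$ and $F'(0)=0$. Then $F'''=F$ and $\int_0^\infty F'^2=\frac12$. Let $f(x)$ be $F(\mu^{1/3}x/\varepsilon)$ times a fixed cutoff equal to 1 near the wall, so that $Ef'''=\mu f$.

On the wall define $a=b\Theta/\mu$ and $a_1=\Theta_x/\mu$. Put

$$\Psi=-\frac\Theta\mu+(a+a_1x)f,\qquad U=e_z\times\nabla\Psi+\frac{\mu af}{J}e_x,\qquad u_0=\Big[\frac{U\sin\mu z}{\mu}\Big].$$

Then $w_0=-(af'/J)\sin\mu z$. Since $\mu a-a'=-\Theta_y/\mu$, both $U$ and $\nabla_h\cdot U$ vanish on the wall.

Split $U=Y+Z$ with $Y=af'e_y$. Each part vanishes on the wall together with its divergence, and

$$|\nabla^jY|\le C\varepsilon^{-1-j}e^{-x/2\varepsilon},\qquad|\nabla^jZ|\le C\varepsilon^{-j}.$$

Insert $u_0$ and the pressure $\Psi\cos\mu z$ into the momentum equation. The leading horizontal and vertical residuals are both multiples of $a(Ef'''-\mu f)=0$. What remains is

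$$f_0=O(\varepsilon e^{-x/2\varepsilon}+E).$$

Because $u_0$ is stress-free on the plates, (8) gives

$$\mathcal B(u_0,v)=\int\theta\bar v_z+O(\varepsilon)|v|_E,\qquad v\in H.\tag{11}$$

*Plates.* Let $\zeta=z/\delta$, $\alpha_1=-\int_0^\zeta e^{-t}\cos t\,dt$ and $\alpha_2=\int_0^\zeta e^{-t}\sin t\,dt$. Take a smooth $\tau(z)$ equal to 1 for $z\le\frac14$ and to 0 for $z\ge\frac12$. Take a smooth $c$ with $c(0)=0$ and $c=1$ on $[1,\infty)$. With $\rho=\varepsilon(z+\delta)^{1/3}$, define in the lower half of the cell

$$u_1=\Big[\delta\tau\big(\alpha_1Y+\alpha_2\,c(x/\rho)\,e_z\times Y-\zeta e^{-\zeta}Z\big)\Big].$$

Extend $u_1$ to the upper half with the reflection symmetry of $u_0$. It vanishes on the side wall and equals $-U$ at $z=0$. Hence $\hat u=u_0+u_1\in H$.

In the lower half write $u_1=U_E+u_2$, where

$$U_E=-e^{-\zeta}(Y\cos\zeta-e_z\times Y\sin\zeta).$$

This field solves $E\partial_z^2U_E=e_z\times U_E$, and $E^{1/2}\|\nabla_hU_E\|=O(\delta^{1/2})$. The remainder $u_2$ has three parts.

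1. The terms in $Y$, with $c$ replaced by 1, leave a horizontal velocity $O(\delta\varepsilon^{-1})$ and a vertical velocity $O(\delta\varepsilon^{-2})$. Their gradient is $O(\delta\varepsilon^{-3}+\varepsilon^{-2}e^{-\zeta})$. All three bounds carry the factor $e^{-x/2\varepsilon}$.
2. The term in $Z$ has velocity $O(e^{-\zeta/2})$, vertical velocity $O(\delta/\varepsilon)$ and gradient $O(\delta^{-1}e^{-\zeta/2})$.
3. The term in $c-1$ is $[qe_x]$, with $q$ supported in $x\le\rho$. Since $f'(0)=0$ and $\rho\le C\min(\varepsilon,z+\delta)$, we have $|\partial_x^i\partial_z^jq|\le C\delta\varepsilon^{-2}\rho^{1-i}(z+\delta)^{-j}$ for $i+j\le2$. Derivatives in $y$ do not change these bounds.

Integration gives, with $u_{2h}$ the horizontal part,

$$E\|\nabla u_2\|^2+E^{-1}\|\ell u_{2h}\|^2+\|u_{2h}\|^2\le C\varepsilon,\qquad\|u_1\|\le C,\qquad\|w_1\|_{V'}\le C\delta/\varepsilon.\tag{12}$$

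For the third part, the three terms in the first inequality are bounded by multiples of

$$E\delta^2\varepsilon^{-4}\!\int\frac{dz}{\rho},\qquad\varepsilon^{-4}\!\int\frac{\rho^5dz}{(z+\delta)^2},\qquad\delta^2\varepsilon^{-4}\!\int\frac{\rho^3dz}{(z+\delta)^2},$$

each of which is $O(\varepsilon)$. From (8), (11) and (12),

$$\mathcal B(u-\hat u,v)=O(E^{1/6})|v|_E,\qquad |u-\hat u|_E=O(E^{1/6}).\tag{13}$$

*The estimate in $V'$.* For any $\varphi\in V$, take $v$ in (13) to be the adjoint velocity driven by $\varphi$. Lemma 1 then gives $\|w-\hat w\|_{V'}=O(E^{1/6})$. An integration by parts gives

$$\int w_0\bar\varphi=\langle T_0\theta,\varphi\rangle+\int af\sin\mu z\;\bar\varphi_x\,dx\,dy\,dz .$$

The last term is $O(\varepsilon^{1/2})\|\nabla\varphi\|$, and it is $O(\varepsilon)$ for smooth $\varphi$. With (12), this proves the first assertion.

The adjoint fields for $\phi$, marked by a star, are built in the same way with the rotation and $y$ reversed. In particular $a^*=b^*\Phi/\mu$, where $b^*$ is the adjoint of $b$, and $Y^*=-a^*f'e_y$.

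*The Ekman term.* By (13) and its adjoint, $\mathcal B(u-\hat u,u^*-\hat u^*)=O(\varepsilon)$. Expanding this gives

$$\langle T_E\theta,\phi\rangle=\int\hat w\bar\phi+\int\theta\overline{\hat w^*}-\mathcal B(\hat u,\hat u^*)+O(\varepsilon).$$

Apply (11) with $v=\hat u^*$. Also integrate by parts to get $\mathcal B(u_1,u_0^*)=\int w_1\bar\phi+O(\|u_1\|\|f_0^*\|)$. No boundary terms arise, since $u_1$ vanishes on the side wall and is tangent to the plates, where $u_0^*$ is stress-free. We obtain

$$\langle T_E\theta,\phi\rangle=\int w_0\bar\phi-\mathcal B(u_1,u_1^*)+O(\varepsilon).$$

Consider the lower half of the cell. By (12), $\mathcal B(u_2,u_2^*)=O(\varepsilon)$. In the terms containing $U_E$ or $U_E^*$, integrate by parts in $z$ and use the Ekman equation. Up to $O(\varepsilon)$, only boundary terms at $z=0$ remain. There

$$\partial_zU_E=\delta^{-1}(Y+e_z\times Y),\qquad u_2=-Z,\qquad u_1^*=-Y^*-Z^*.$$

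The terms containing $Z$ or $Z^*$ are $O(\delta)$, and $Y$ is parallel to $Y^*$. Adding the two plates,

$$\mathcal B(u_1,u_1^*)=\frac{2E}{\delta}\int_DY\cdot\overline{Y^*}+O(\varepsilon)=-\frac{\mu^{1/3}E^{1/6}}{\sqrt2}\oint a\,\overline{a^*}\,dy+O(\varepsilon).$$

Since $\oint a\,\overline{a^*}=\mu^{-2}\oint(b^2\Theta)\bar\Phi$, this is (10). ∎

**Proposition 3.** *As $E\to0$, $T_E(s)\to T_0$ in operator norm, uniformly for bounded $s$. Near an algebraically simple eigenvalue of the reduced problem, (1) has exactly one eigenvalue. It differs from that of the corrected problem by $O(E^{1/3})$, locally uniformly in $\mathcal R$, and its eigenfunction converges in $V$.*

*Proof.* By Lemma 1 and the trace inequality, $\|(T_E-T_0)\theta\|_{V'}\le CN(\theta)$. By Rellich's theorem, the unit ball of $V$ is approximated arbitrarily well in $N$ by finitely many finite sums of smooth vertical modes. Lemma 2 applies to these sums, which proves norm convergence.

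Let $s_0$ be the simple eigenvalue, with eigenfunction $\theta_0$ and adjoint eigenfunction $\phi_0$. Both are smooth, by elliptic regularity, because $b$ is bounded on every Sobolev space of the wall. Solve the equation on a complement of $\theta_0$. By the $V'$ bounds of Lemma 2, the remaining analytic scalar equation is

$$(s-s_0)\int\theta_0\bar\phi_0=\mathcal R\langle(T_E-T_0)\theta_0,\phi_0\rangle+O\big((|s-s_0|+E^{1/6})^2\big).$$

Rouché's theorem gives a single root. By (10), it agrees to $O(E^{1/3})$ with the first-order perturbation formula for the corrected problem. ∎

Norm convergence also excludes eigenvalues of (1) from any compact set of $(s,\mathcal R)$ on which the reduced problem has none.

### 3.2 Wall states on a curved wall

Take $n=1$. Rescale lengths by $1/\pi$ and $s$ by $\pi^2$, and put $r=\mathcal R/\pi^2$ and $h=1/(\pi\Gamma)$. The wall now has length $2\pi/h$ and curvature $\kappa(y)=h\kappa_1(hy)$. The operator $\hat k=-i\partial_y$ has eigenvalues $k_m=mh$.

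Let $\Lambda(s)$ map the wall values of a solution of $\Delta\Theta=(1+s)\Theta$ to $-\Theta_x$ on the wall. The corrected problem reads

$$(\Lambda(s)-B(\hat k))\Theta=0,\qquad B=r(b+\eta b^2),\qquad b=\frac k{k+i}.\tag{14}$$

We treat $\eta$ as a free small parameter. Symbols $O(h^j)$ for operators refer to the norm on $L^2(\partial D)$.

**Lemma 4.** *Let $s$ be bounded with $\operatorname{Re}s\ge-\frac12$. Put $\lambda=1+s$ and $\beta=(k^2+\lambda)^{1/2}$. Then*

$$\Lambda=\beta(\hat k)+\kappa\Lambda_1(\hat k)+\kappa^2\Lambda_2(\hat k)+\kappa'\Lambda_3(\hat k)+O(h^3),$$

*where*

$$\Lambda_1=-\frac{\lambda}{2\beta^2},\qquad\Lambda_2=\frac{\lambda(4k^2-\lambda)}{8\beta^5}.$$

*Each $\Lambda_j$ is analytic, independent of the domain, and bounded together with its derivatives for real $k$.*

*Proof.* Near the wall,

$$\Delta=\partial_x^2-\kappa J^{-1}\partial_x+J^{-2}\partial_y^2+x\kappa'J^{-3}\partial_y.$$

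Apply $\Delta-\lambda$ to $e^{iky-\beta x}(1+\kappa p_1+\kappa^2p_2+\kappa'p_3)$, where the $p_j$ are polynomials in $x$ vanishing at $x=0$. Give $\kappa^{(i)}=O(h^{i+1})$ the weight $i+1$. Cancelling weights 1 and 2 requires $p_j''-2\beta p_j'$ to equal known polynomials, which determines the $p_j$.

In a term of weight $\nu$, the coefficient of $x^i$ is a homogeneous polynomial in $k$, $\beta$ and $1/\beta$. Its degree is $i-\nu$ in the ansatz and $i+2-\nu$ in the residual. Since $\operatorname{Re}\beta\ge c(1+|k|)$, the symbols $\Lambda_j=-p_j'(0)$ have the stated properties. For the same reason, each residual term of weight at least 3 is an $O(h^3)$ function times a multiplier that is bounded in $L^2(dx)$ uniformly in $k$.

Sum over the Fourier modes of the wall data, and cut off at $x\sim1/h$. The residual is $O(h^3)$ in $L^2(D)$ for data of unit norm. Remove it by solving a Dirichlet problem. The energy estimate and Rellich's identity bound the normal derivative of this correction by $O(h^3)$ in $L^2(\partial D)$.

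It suffices to compute $\Lambda_1$ and $\Lambda_2$ for constant $\kappa$. The Riccati equation for $-\Theta_x/\Theta$ is then

$$\Lambda^2+\kappa\Lambda-\kappa(k\partial_k+\kappa\partial_\kappa)\Lambda=\beta^2 .$$

Its first two orders in $\kappa$ give the stated values. ∎

*Location of the unstable eigenvalues.* For a flat wall, (14) gives $s=S(k,r)=B^2-k^2-1$. At $\eta=0$, $\operatorname{Re}S$ is negative unless $|k|>1$ and $r\ge r_0(|k|)$, where

$$r_0(k)=\frac{(1+k^2)^{3/2}}{k(k^2-1)^{1/2}}.$$

The unique minimum, found in [7], has

$$k_c^2=2+\sqrt3,\qquad r_c^2=6\sqrt3,\qquad S=-i\omega_c,\qquad\omega_c=2\sqrt3\,k_c.$$

Now let $\eta=0$, $\operatorname{Re}s\ge0$ and $0\le r\le r_c+c_0$, with $c_0$ small. Testing the equation with $\Theta$ and using the trace inequality bounds $|s|$ uniformly in $h$. Outside small neighbourhoods of $(s,r)=(\mp i\omega_c,r_c)$, we have $|\beta-B|\ge c(1+|k|)$ for all real $k$. By Lemma 4, (14) has no solution there when $h$ is small.

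The $n$th vertical mode obeys the same equation in $nD$, with $r$ replaced by $r/n^2$. All modes with $n\ge2$ are therefore stable. By conjugation, it remains to study a fixed small neighbourhood of $(s,r,\eta)=(-i\omega_c,r_c,0)$.

*Reduction to a first-order equation.* The next step adapts the diagonalization used for Steklov spectra; see [16]. At the critical point $S_k=2i/k_c^2\neq0$. Hence

$$\beta-B=(k-k_0)\,Q(k),$$

where $k_0(s,r,\eta)$ is an analytic root near $k_c$, and both $Q$ and $1/Q$ are bounded on the real axis. Put $X=\hat k-k_0$ and $e_j=\Lambda_j/Q$. Then

$$(\Lambda-B)Q^{-1}=X+\kappa e_1(\hat k)+\kappa^2e_2(\hat k)+\kappa'e_3(\hat k)+O(h^3).$$

Write $e_j(\hat k)=e_j(k_0)+\tilde e_j(\hat k)X$, with $\tilde e_j$ bounded. Define

$$W=\gamma_1\kappa+\gamma_2\kappa^2+\gamma_3\kappa',\qquad\gamma_1=-e_1,\quad\gamma_2=e_1e_1'-e_2,\quad\gamma_3=-e_3,$$

with the symbols evaluated at $k_0$.

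The commutator of $\tilde e_1(\hat k)$ with $\kappa$ is $O(h^2)$. Indeed, it is bounded by $\sup|\tilde e_1'|\sum_j|k_j\hat\kappa_j|$, where the $\hat\kappa_j$ are the Fourier coefficients of $\kappa$. Substituting $X=(X-W)+W$ therefore gives

$$\kappa\tilde e_1(\hat k)X=\gamma_1e_1'(k_0)\kappa^2+O(h)(X-W)+O(h^3).$$

The corresponding terms in $\tilde e_2$ and $\tilde e_3$ are $O(h^2)(X-W)+O(h^3)$. Altogether,

$$(\Lambda-B)Q^{-1}=(1+O(h))\big(X-W+O(h^3)\big).\tag{15}$$

Let $\langle\cdot\rangle$ denote the average along the wall. The total curvature of the wall is $2\pi$, so

$$\langle\kappa\rangle=h,\qquad\langle\kappa^2\rangle=h^2(1+\mathcal V),\qquad\langle\kappa'\rangle=0.$$

The function $G=\exp\big(i\int_0^y(W-\langle W\rangle)\big)$ is periodic, and $G^{\pm1}$ are bounded uniformly in $h$. Conjugation by $G$ turns the last factor of (15) into $\hat k+O(h^3)-K$, where

$$K=k_0+\gamma_1h+\gamma_2h^2(1+\mathcal V).$$

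The operator $\hat k$ is self-adjoint, with simple eigenvalues a distance $h$ apart. The eigenvalues of $\hat k+O(h^3)$ are therefore simple and equal to $k_m+O(h^3)$. They are analytic in $(s,r,\eta)$, so the errors remain $O(h^3)$ after differentiation. Thus (14) has a solution exactly when

$$K(s,r,\eta)=k_m+O(h^3)\tag{16}$$

for some integer $m$. Since $\partial_sK\ne0$, each $m$ with $k_m$ near $k_c$ gives one algebraically simple eigenvalue $s_m$.

*The eigenfunction.* Integrating the conjugated first-order equation shows that $Q\Theta=Ge^{ik_my}(1+O(h^2))$ uniformly on the wall, up to a constant factor. Write $1/Q(k)=1/Q(k_0)+\tilde Q(k)(k-k_0)$, where $|\tilde Q|\le C/(1+|k|)$. The root-mean-square value of $XQ\Theta$ is $O(h)$. The Cauchy–Schwarz inequality on its Fourier series then gives

$$\Theta=\text{const}\cdot\exp\Big[ik_my+i\gamma_1\int_0^y(\kappa-h)\,dy'\Big]\big(1+O(h^{1/2})\big).\tag{17}$$

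In particular, $\Theta$ has no zeros on the wall and has winding number $m$.

### 3.3 Critical parameters

For constant $\kappa$, the equation $\beta+\kappa\Lambda_1+\kappa^2\Lambda_2=B$ can be solved for $k$ or for $s$. Up to $O(\kappa^3)$, the first solution is $k=k_0+\gamma_1\kappa+\gamma_2\kappa^2$. The second is $s=S+\kappa S_1+\kappa^2S_2$, with

$$S_1=\frac{B^2-k^2}{B},\qquad S_2=\frac{(B^2-k^2)^2}{2B^4}.$$

Consistency of the two forms gives

$$\gamma_1=-\frac{S_1}{S_k},\qquad S_3:=-S_k\gamma_2=S_2+\gamma_1\partial_kS_1+\tfrac12\gamma_1^2S_{kk}.$$

Condition (16) differs from that of the circle only by the shift $\gamma_2h^2\mathcal V$. Hence

$$s_m=S+hS_1+h^2(S_2+\mathcal VS_3)+O(h^3),\tag{18}$$

with all functions evaluated at $k_m$. At $(k,r,\eta)=(k_c,r_c,0)$ the required values are as follows.

| Quantity | Value |
|---|---|
| $B$ | $2.54246-1.31607\,i$ |
| $S_r$ | $2.93578-4.15182\,i$ |
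| $S_k$ | $2i/k_c^2=0.53590\,i$ |
| $S_{kk}$ | $4\sqrt3-12+4i/k_c$ |
| $S_1$ | $[1+2\sqrt3+ik_c(2-3\sqrt3)]/r_c$ |
| $\partial_kS_1$ | $(-4/k_c+i/k_c^2)/r_c$ |
| $\gamma_1$ | $3.57407+2.58402\,i$ |
| $\operatorname{Re}S_2$ | $(34-7\sqrt3)/108$ |
| $\operatorname{Re}S_3$ | $-(991+578\sqrt3)/54$ |

Since $\operatorname{Re}S_r>0$, each branch crosses the imaginary axis once, transversally, at a value $r^{(m)}(\eta)$. By (18),

$$r^{(m)}(0)=r_0+hr_1+h^2(r_2+\mathcal Vr_3)+O(h^3),$$

with the coefficients evaluated at $k_m$. They are

$$r_1=-\frac12\Big(\frac{k^2+1}{k^2-1}-\frac{k^2}{k^2+1}\Big),\qquad r_2=-\frac{\operatorname{Re}(S_2+r_1\partial_rS_1+\frac12r_1^2S_{rr})}{\operatorname{Re}S_r},\qquad r_3=-\frac{\operatorname{Re}S_3}{\operatorname{Re}S_r}.$$

At $k_c$,

$$r_0''=\frac{2r_c}{k_c^2}=1.72758,\qquad r_1=-\frac{5\sqrt3-3}{12},\qquad r_1'=0.60391,\qquad r_2=0.08091,$$

$$r_3=\frac{(991+578\sqrt3)\,r_c}{108(3+\sqrt3)}=12.566 .$$

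The minimizing $m$ must have $k_m-k_c=O(h)$. Put $m_*=k_c/h-r_1'/r_0''$ and complete the square:

$$r^{(m)}(0)=r_c+hr_1+h^2\Big[r_3\mathcal V+\tfrac12r_0''(m-m_*)^2+r_2-\frac{r_1'^2}{2r_0''}\Big]+O(h^3).$$

Minimizing over integers gives (3), and multiplying by $\pi^2$ gives (4). The imaginary part of (18) gives

$$\omega_0/\pi^2=\omega_c-\operatorname{Im}\big[S_k(k_m-k_c)+h(r_1S_r+S_1)\big]+O(h^2),$$

which is the first formula in (5). Equation (17) gives (6).

For the Ekman correction, differentiate $\operatorname{Re}S=0$ with respect to $\eta$:

$$\partial_\eta r^{(m)}(0)=j(k_m)+hj_1(k_m)+O(h^2),\qquad j=-r_0\frac{\operatorname{Re}b^3}{\operatorname{Re}b^2}=-r_0\frac{k^2(k^2-3)}{k^4-1},$$

where $j_1$ is smooth. Since $j(k_c)=-r_c(3-\sqrt3)/6$, we get

$$\mathcal R_1=-\sqrt2\,\pi^{4/3}r_c\,\frac{3-\sqrt3}{6}+O(h)=-4.43+O(h).$$

By (3), at most two integers minimize $r^{(m)}(0)$, and if there are two they are consecutive. In that case their $\eta$-derivatives differ by $hj'(k_c)+O(h^2)$. This is negative, because $r_0'(k_c)=0$ and $k^2(k^2-3)/(k^4-1)$ is strictly increasing for $k>1$. The larger integer then has the lower threshold, by an amount of order $E^{1/6}$. In either case a single integer $m_c$ is selected for all small $\eta>0$.

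Finally, fix $\Gamma$ and let $E\to0$. Take $\mathcal R$ up to slightly above $\mathcal R_0$. By (9) and norm convergence, every eigenvalue of (1) with $\operatorname{Re}s\ge0$ lies near one of the critical branches or its conjugate. Tied branches have different frequencies, since $\operatorname{Im}S_k\neq0$, so all these eigenvalues are simple. Proposition 3 places them within $O(E^{1/3})$ of those of the corrected problem. Transversality carries this error over to the threshold, and it is too small to alter the choice of $m_c$.

In a circular cell, a simple eigenvalue has a definite azimuthal mode number. Convergence of the eigenfunction forces it to equal $m_c$ for small $E$. This completes the proof of the theorem. ∎

## 4 Conclusion

We have found how the first bifurcation in a large, rapidly rotating cell depends on the container. The insensitivity to geometry reported by Ning and Ecke holds in a precise sense: through order $1/\Gamma$, the threshold and frequency depend on the perimeter alone. It fails at order $\Gamma^{-2}$, where (7) makes the circle the first to convect. It also fails for the wall amplitude (6), whose modulation does not weaken as the cell grows. This modulation should be the easiest prediction to test, for example in an elliptical cell.

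For $\Gamma\ge\Gamma_0$ the conjectured saturation of the mode number is proved. The limit is close to $6.069\,\Gamma-0.350$, which replaces the estimate $2\pi\Gamma$ of [5]. At $\Gamma=2.5$ this formula suggests $m_c=15$, whereas 13 was measured at the highest rotation rate. That comparison is only indicative: we have not computed $\Gamma_0$, the experimental wall was not a perfect insulator, and the $O(E^{1/3})$ terms are appreciable at $\Omega=2145$.

The limit $E\to0$ is taken at fixed $\Gamma$ and $P$, and no uniformity in these parameters is claimed for its remainder. Cells with corners, walls of finite conductivity and the nonlinear wall state lie outside the theorem.
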